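\documentclass[10pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Self-maps determined by their multipliers]{On the self-maps of the projective plane\\ that are determined by their multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when a holomorphic self-map of the complex projective plane can be recovered from the multipliers at its fixed points. Guillot and Ram\'irez proved that a generic quadratic self-map with an invariant line can. We prove this in every degree. In large degree~$d$, we also measure the set of all the self-maps with non-degenerate fixed points that cannot be recovered. Its codimension lies between $2d-8$ and $6d+1$, and is at least a constant times~$d^2$ among the maps whose Baum-Bott indices are distinct. Finally, we write down the missing relation among the multipliers of a quadratic self-map with an invariant line.
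\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a holomorphic self-map of $\PP^2$ of degree $d\geq2$. We always assume that its fixed points are non-degenerate, so that there are $N=d^2+d+1$ of them. Let $u_i,v_i$ be the eigenvalues of $\mathbf I-Df$ at the $i$th one, and put $t_i=u_i+v_i$ and $\delta_i=u_iv_i$. Knowing the multipliers of $f$ at its fixed points amounts to knowing its \emph{spectrum}, the unordered collection of the pairs $(t_i,\delta_i)$. The spectrum depends only on the linear equivalence class of $f$. It obeys the relations
\begin{equation}\label{known}
\sum_{i=1}^N\frac1{\delta_i}=1,\qquad \sum_{i=1}^N\frac{t_i}{\delta_i}=d+2,\qquad \sum_{i=1}^N\frac{t_i^2}{\delta_i}=(d+2)^2,
\end{equation}
the first of which is the holomorphic Lefschetz formula \cite[chapter~3, section~4]{GH} (see \cite{Gu} for the others). Guillot and Ram\'irez \cite{GR} considered two problems.

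\begin{problem}\label{pb:det}
Decide which self-maps are determined by their spectra.
\end{problem}

\begin{problem}\label{pb:rel}
Find the remaining relations satisfied by the spectra.
\end{problem}

On $\PP^1$, the multipliers at the fixed points cannot determine a generic map of degree $d\geq3$. Those of all the cycles do \cite{JX}, and periods one and two are enough \cite{Zh}. In higher dimension, the multipliers of the cycles determine a generic map up to finitely many choices \cite{GTV}, as do those of any one period greater than four \cite{GT}; some special families are treated in \cite{Hu}. For generic quadratic self-maps of $\PP^2$, it is observed in \cite{GR} that, by \cite{Gu} and \cite{LN}, at most $240$ classes share a spectrum. Both problems are solved for quadratic polynomial maps of $\C^2$ by the results of \cite{Ra} and \cite{KR}.

\subsection{Self-maps with an invariant line}

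Fix a line $\ell\subset\PP^2$, and say that $f$ \emph{preserves} $\ell$ if $f(\ell)\subset\ell$. With the help of symbolic computations, Guillot and Ram\'irez proved that a generic quadratic self-map preserving $\ell$ is determined by its spectrum \cite[theorem~1.4]{GR}. We remove the restriction on the degree.

\begin{theorem}\label{thm:line}
Let $d\geq2$. The variety of self-maps of degree $d$ preserving $\ell$ has a dense Zariski open subset such that, for $f$ in this subset, every self-map that preserves a line and has the spectrum of $f$ is linearly equivalent to $f$.
\end{theorem}

Up to equivalence, these maps depend on $(3d^2+7d-10)/2$ parameters. Their $2N$ multipliers therefore satisfy exactly $(d^2-3d+14)/2$ independent relations.

\subsection{The exceptional self-maps}

Call a self-map \emph{exceptional} if there is a self-map which has the same spectrum but is not linearly equivalent to it. A statement about generic maps says nothing about any given proper subfamily, and problem~\ref{pb:det} asks for the size of the exceptional set. The numbers $\beta_i=t_i^2/\delta_i$ play a part in the answer. They are the \emph{Baum-Bott indices} of a foliation attached to $f$.

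\begin{theorem}\label{thm:exc}
For all sufficiently large $d$, in the variety of self-maps of degree~$d$:
\begin{enumerate}
\item the set of exceptional maps has codimension at least $2d-8$ and at most $6d+1$;
\item the set of exceptional maps whose Baum-Bott indices are pairwise distinct has codimension at least $d^2/20000$.
\end{enumerate}
\end{theorem}

The first item gives the exact order of growth of the codimension. The bound in the second one is of the order of the dimension of the whole variety. Thus, in large degree, a generic member of \emph{any} irreducible family of codimension less than $2d-8$ is determined by its spectrum among \emph{all} self-maps. The same holds in codimension less than $d^2/20000$ if one member has distinct indices. In particular, since the maps preserving some line have codimension $d-1$, in large degree the second map in theorem~\ref{thm:line} need not be assumed to preserve a line.

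We have not determined the exact codimensions, and our proof of the lower bounds gives nothing in small degree. Neither theorem covers polynomial maps of~$\C^2$.

\subsection{The missing relation}

Let $d=2$, let $f$ preserve $\ell$, and number the fixed points on $\ell$ by $j=5,6,7$, with $u_j$ the eigenvalue tangent to $\ell$. Besides \eqref{known}, one has
\begin{equation}\label{knownline}
\sum_{j=5}^7\frac1{u_j}=1,\qquad\sum_{j=5}^7\frac{v_j}{u_j}=1
\end{equation}
(see \cite{GR}), and one relation is missing. Theorem~1.2 of \cite{GR} proves the existence of further relations, but no formula for any of them is obtained there. We give one, together with a converse.

Take numbers $t_i,\delta_i$ ($i\leq4$) and $u_j,v_j$ ($j\geq5$) satisfying \eqref{known} and \eqref{knownline}. Suppose that the three vectors $a_j=(1-v_j,\,u_j-3v_j)$ span $\C^2$. As $\sum a_j/u_j=0$, they are pairwise independent. So there are unique binary quadratic forms $A,B$ such that $(A(a_j),B(a_j))=a_j$ for $j=5,6,7$. Put $A_i=1-A(1,t_i)$ and $B_i=t_i-B(1,t_i)$.

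\begin{theorem}\label{thm:rel}
These numbers are realized by a quadratic self-map preserving $\ell$ if and only if there are nonzero numbers $\lambda_1,\dots,\lambda_4$ such that the vectors $(1,t_i,\lambda_i)$, $i=1,2,3$, are independent,
\begin{equation}\label{lambda}
\sum_{i=1}^4\frac{\lambda_i}{\delta_i}=\sum_{i=1}^4\frac{t_i\lambda_i}{\delta_i}=\sum_{i=1}^4\frac{\lambda_i^2}{\delta_i}=0,
\end{equation}
and
\begin{equation}\label{missing}
\begin{vmatrix}A_1/\lambda_1&t_1&\lambda_1\\A_2/\lambda_2&t_2&\lambda_2\\A_3/\lambda_3&t_3&\lambda_3\end{vmatrix}+
\begin{vmatrix}1&B_1/\lambda_1&\lambda_1\\1&B_2/\lambda_2&\lambda_2\\1&B_3/\lambda_3&\lambda_3\end{vmatrix}=0.
\end{equation}
\end{theorem}

Equations \eqref{lambda} belong to the Jacobi system of \cite{GR}. Generically they have two solutions up to scale, namely $\lambda_i=\delta_i(t_i-c)/\prod_{k\leq4,\,k\neq i}(t_i-t_k)$, where $c$ is a root of the quadratic equation $\sum\lambda_i^2/\delta_i=0$. The product of the two resulting values of the left-hand side of \eqref{missing} is a rational function of the multipliers, and its vanishing is the missing relation.

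The passage from a self-map to a foliation, on which our proofs rely, comes from \cite{Gu}. For $d\geq3$, the Baum-Bott indices determine a generic foliation only up to $3d-6$ parameters (see \cite{LP}). We show that, in suitable coordinates, each foliation contributes a linear space of spectra, and we study how these spaces meet. No computer calculation is used.

\section{Proofs for self-maps with an invariant line}

In this section we set up the tools common to the three theorems and prove theorem~\ref{thm:line}. The proof uses calculations at one particular foliation, which are postponed to section~\ref{sec:case}.

\subsection{The auxiliary vector field}

Let $S_j$ be the space of forms of degree $j$ in $x,y,z$. Put $n=d-1$ and $m=\dim S_n$, so that $N=2m+1$. Let $T$ and $\Omega$ be the tangent and cotangent bundles of $\PP^2$.

A self-map is given by a homogeneous vector field $F=(F_1,F_2,F_3)$ of degree $d$ on $\C^3$, and linear equivalence classes correspond to orbits of $\mathrm{GL}(3,\C)$. Modulo multiples of the radial field $R$, the field $F$ defines an element $X$ of $\V=H^0(T(n))$. Since $\dv(gR)=(d+2)g$ for $g\in S_n$, the map
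\[F\mapsto(X,h),\qquad h=\dv F,\]
is a linear isomorphism onto $\V\times S_n$. The self-map preserves $\ell=\{z=0\}$ exactly when $X$ lies in the subspace $\V_\ell$ of the fields which are polynomial of degree at most $d$ in the chart $z=1$.

The zeros of $X$ are given by the vectors $p\neq0$ with $F(p)=\rho p$ for some $\rho$. The linear part of $X$ at $p$ is the endomorphism $J=DF|_p-\rho\mathbf I$ of $\C^3/\C p$. It depends only on $X$ and $p$, and is homogeneous of degree $n$ in $p$. We have
\begin{equation}\label{linear}
\mathbf I-Df|_p=-J/\rho,\qquad\tr J=h(p)-(d+2)\rho.
\end{equation}
In particular, $\beta=(\tr J)^2/\det J$ depends only on $X$.

Let $\V^\circ$ be the set of the fields with exactly $N$ zeros, all simple, and let $\V_\ell^\circ=\V_\ell\cap\V^\circ$. A \emph{marking} of $X\in\V^\circ$ is an ordered set of representatives $p_1,\dots,p_N\in\C^3$ of its zeros at which $\det J=1$. Let $Z$ be the set of zeros, and let $\tau\in\C^N$ be the vector of the values of $\tr J$. We regard a form $g$ also as the vector $(g(p_i))_i\in\C^N$. Vectors are multiplied coordinatewise and paired by $\langle s,s'\rangle=\sum s_is_i'$. Let $W\subset\C^N$ be the image of $S_n$. Primes will denote the objects attached to a second marked field $X'$.

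The next lemma is essentially known; compare \cite{CO} and \cite{Gu}.

\begin{lemma}\label{lem:basic}
Let $X\in\V^\circ$ be marked.
\begin{enumerate}
\item[(a)] A form of degree $n+j$ vanishing on $Z$ equals $\eta(X)$ for some $\eta\in H^0(\Omega(j))$. No curve of degree at most $d$ contains $Z$. The forms of degree $d+1$ vanishing on $Z$ make up a space of dimension three and cut out $Z$ as a scheme.
\item[(b)] For $j<n$, a section of $T(n+j)$ vanishing on $Z$ equals $MX$ for some $M\in H^0((\operatorname{End}T)(j))$. For $j=0$, it is a constant multiple of $X$.
\item[(c)] In $\C^N$, $S_j$ is orthogonal to $S_{2n-j}$. If $j<n$, it is its whole orthogonal.
\item[(d)] The pairing is non-degenerate on $\tau^\perp$, and $W$ is a maximal isotropic subspace of $\tau^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Koszul sequence of $X$ is $0\to\mathcal O(-2n-3)\to\Omega(-n)\to\mathcal I_Z\to0$. We have $h^0(\Omega(j))=j^2-1$ for $j\geq1$, and $\Omega(2)$ is globally generated; this gives (a). Tensoring with $T(n+j)$ gives (b), because $H^1(T(j-n-3))=0$ for $j\neq n$ and $T$ is simple.

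Apply the Lefschetz formula to $F+gR$, for generic $g\in S_n$. By \eqref{linear}, it reads $\langle\rho+g,\rho+g\rangle=1$, which then holds for all $g$. So $W$ is isotropic and orthogonal to $\rho$, and $\langle\rho,\rho\rangle=1$. Since $\tau=h-(d+2)\rho$, we get $W\perp\tau$ and $\langle\tau,\tau\rangle=(d+2)^2$. As $\dim W=m$, (d) follows. The products of two elements of $S_n$ span $S_{2n}$, which gives the orthogonality in (c). For $j<n$, the Koszul sequence shows that the image of $S_{2n-j}$ has dimension $\dim S_{2n-j}-(n-j)^2+1=N-\dim S_j$.
\end{proof}

Since $Z$ lies on no conic, only the identity of $\PP^2$ fixes it pointwise. So the stabilizer of $X$ in $\mathrm{GL}(3,\C)$ is finite.

\subsection{The spectral map $\Phi$}

For a marked field $X$ and $h\in S_n$, let
\[\Phi(X,h)=(\tau,h)\in\C^N\times\C^N.\]
By \eqref{linear}, $\delta_i=\rho_i^{-2}$ and $t_i=-\tau_i/\rho_i$. If $f'$ has the same spectrum as $f$, then for any marking of $X$ we can mark $X'$ so that the fixed points correspond and $\rho'=\rho$. Then
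\begin{equation}\label{same}
\Phi(X',h')=\Phi(X,h).
\end{equation}
In particular $\tau'=\tau$, and the vector $h$ lies in $W\cap W'$.

\subsection{Recovering the fixed points}

We use a consequence of a theorem of Stanley \cite[theorem~4.2]{St}: \emph{the Hilbert function of a graded Artinian Gorenstein quotient of $\C[x,y,z]$ with socle in degree $s$ is symmetric about $s/2$, and non-decreasing up to $s/2$.}

\begin{lemma}\label{lem:key}
Let $\varphi\in\C^N$ and $e\geq0$. Suppose that $\varphi g\in S_{n+e}$ for all $g$ in a subspace of codimension $r$ of $S_n$. Then, for $0\leq j<n-e$, the subspace $I_j=\{g\in S_j:\varphi g\in S_{j+e}\}$ has codimension at most $r$ in $S_j$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the quotient of $\C[x,y,z]$ by the largest homogeneous ideal whose part of degree $2n-e$ is orthogonal to $\varphi$. It is zero, or Gorenstein with socle in degree $2n-e$. By lemma~\ref{lem:basic}(c), $\dim\mathcal A_n\leq r$ and $\mathcal A_j=S_j/I_j$. Hence $\dim\mathcal A_j\leq\dim\mathcal A_{n-e}=\dim\mathcal A_n\leq r$.
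\end{proof}

\begin{proposition}\label{prop:torelli}
If $W=W'$, there is an automorphism of $\PP^2$ that sends $[p_i]$ to $[p_i']$ for every $i$.
\end{proposition}

\begin{proof}
For $d=2$, $W$ is the space of the linear forms, and the claim is clear.

Let $d=3$. There is a symmetric $3\times3$ matrix $M$, whose six entries are a basis of $S_2$, such that $M(p_i)=p_i'\,{}^tp_i'$. Its adjugate vanishes on $Z$. So $\adj M=\sum P_kM_k$, where the $M_k$ are constant symmetric matrices and $P_1,P_2,P_3$ span the quartics through $Z$. The rational map $P=[P_1:P_2:P_3]$ is dominant, of topological degree $16-13=3$. If $\det M\neq0$, the identity $\adj\adj M=(\det M)M$ would make the embedding $p\mapsto[M(p)]$ factor through $P$, which is impossible. So $\det M=0$, and $\adj M$ has rank at most one. As $P$ is dominant, so has every linear combination of the $M_k$. Being symmetric, the $M_k$ are then multiples of a single matrix $M_0$. If $\adj M\neq0$, we get $MM_0=0$, against the independence of the entries of $M$. So $M$ embeds $\PP^2$ in the Veronese surface of the matrices of rank one. This gives the automorphism.

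Let $d\geq4$. Choose a linear form $B'$ with no zero on $Z'$ and a generic linear form $A'$. The entries $\varphi_i=A'(p_i')/B'(p_i')$ of $\varphi$ are distinct. Let $V\subset S_n$ correspond to $B'S_{n-1}$ under the equality $W=W'$. It has codimension $d$, its elements have no common zero on $Z$, and $\varphi V\subset S_n$. We apply lemma~\ref{lem:key} with $e=0$, and write $g^\sharp$ for the form of the same degree as $g$ with values $\varphi g$.

Put $j=\lfloor d/2\rfloor$ and $k=d-j<n$. Since $\dim S_j>d$, there is a nonzero $g_0\in I_j$. Write $g_0^\sharp/g_0=A/B$, with $A,B$ coprime of degree $\nu$. For $g\in I_k$, the form $g_0g^\sharp-g_0^\sharp g$ has degree $d$ and vanishes on $Z$, so it is zero. Thus $B$ divides $g$, and $g/B$ vanishes on the support of the vector $\psi=B\varphi-A$.

If $\nu\geq2$, then $I_k$ has codimension at least $2k+1>d$, which is impossible. If $\nu=0$, then $\psi$ has at most one zero entry, and a nonzero $g\in I_k$ vanishes at $N-1$ points, against lemma~\ref{lem:basic}(a). So $\nu=1$. The forms $g/B$ fill a subspace of codimension at most $d-k-1<k$ of $S_{k-1}$. Since any $k$ points impose independent conditions on $S_{k-1}$, the support of $\psi$ has fewer than $k$ points.

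For $g\in V$, the vector $\psi g=Bg^\sharp-Ag$ lies in $S_{n+1}$, so it is orthogonal to $S_{n-1}$. It has fewer than $n$ nonzero entries, so it vanishes. Hence $\psi=0$, and $Bg^\sharp=Ag$ as forms. Therefore $V=BS_{n-1}$. This shows that $B$ has no zero on $Z$ and, up to a scalar, does not depend on $A'$. Taking two forms $A_1',A_2'$ that complete $B'$ to a basis, we obtain linear forms with $[A_1:A_2:B](p_i)=[A_1':A_2':B'](p_i')$ for all $i$. They are independent, because $Z'$ lies on no line.
\end{proof}

\subsection{Null pairs}

Let $X\in\V_\ell^\circ$ be marked and $w\in\V_\ell$. Let $\dot p_i$ be the derivative at $\eps=0$ of the marking of $X+\eps w$. For $g,g'\in S_n$, put $\omega_w(g,g')=\sum_ig'(p_i)\,dg(\dot p_i)$. Differentiating $\langle g,g'\rangle=0$ shows that $\omega_w$ is skew-symmetric. Hence
\begin{equation}\label{omega}
\omega_w(g,g')=\frac12\sum_{i=1}^N\frac{(g'\,dg-g\,dg')(\dot p_i)}{\det J(p_i)},
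\end{equation}
and this expression is valid for any representatives of the zeros.

Let $\beta=(\beta_1,\dots,\beta_N)$, seen as a function on $\V_\ell$ near $X$. Let $\mathfrak g_X$ be the tangent space to the orbit of $X$ under the linear maps of $\C^3$ preserving $\ell$; it has dimension seven. Both $\beta$ and $W$ are constant along the orbit, so $d\beta(w)=0$ and $\omega_w=0$ for $w\in\mathfrak g_X$.

Given a subspace $K\subset\V_\ell$ and $h\in S_n$, a \emph{null pair in $K$ at $h$} is a pair of subspaces $L\subset K$ and $U\subset S_n$ such that
\[h\in U,\qquad\dim L=\codim U\geq1,\qquad\omega_w(U,U)=0\ \text{ for all }w\in L.\]
A limit of null pairs is a null pair.

\begin{proposition}\label{prop:null}
Suppose that theorem~\ref{thm:line} fails in degree $d$. Let $X\in\V_\ell^\circ$, and let $\Sigma$ be a complement of $\mathfrak g_X$ in $\V_\ell$. Then there is a null pair in $\Sigma\cap\ker d\beta|_X$ at every $h\in S_n$.
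\end{proposition}

\begin{proof}
Let $\mathcal E$ be the variety of the marked pairs $(X,h)$, a finite \'etale Galois cover of $\V_\ell^\circ\times S_n$. Its components are permuted transitively by the changes of marking, so their images under $\Phi$ have the same dimension. By generic smoothness, the closure of $\Phi(\mathcal E)$ has a smooth dense open subset $Y$ such that $\mathcal E^\circ=\Phi^{-1}(Y)$ is dense and $\Phi:\mathcal E^\circ\to Y$ is a submersion. Both projections of $\Gamma=\mathcal E^\circ\times_Y\mathcal E^\circ$ are submersions.

Suppose that $W=W'$ throughout $\Gamma$. For generic $(X,h)$, no $\tau_i$ vanishes (see section~\ref{sec:case} for an example). If \eqref{same} holds, then by proposition~\ref{prop:torelli} and lemma~\ref{lem:basic}(b) we may change coordinates so that $X'=X$ and $p_i'=\kappa_ip_i$. From $\tau'=\tau$ we get $\kappa_i^n=1$. So $h'=h$ on $Z$, and $F'=F$. Theorem~\ref{thm:line} would thus hold.

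Hence $\Gamma$ has a nonempty Zariski open subset on which $W\cap W'$ has constant codimension $k\geq1$ in $W$. Take a point $(X,h,X',h')$ in it, and let $U\subset S_n$ correspond to $W\cap W'\subset W$. Then $h\in U$. Given $g'\in S_n$, lift the path $(X',h'+\eps g')$ to $\Gamma$. We obtain a path $(X_\eps,h_\eps)$ along which $\tau$ is constant; let $w\in\ker d\beta$ be the initial velocity of $X_\eps$.

The spaces $W_\eps\cap W'$ form a vector bundle. Each $g\in U$ extends to a section of it, whose derivative lies in $W'$ and is therefore orthogonal to $U$. This says that $\omega_w(U,U)=0$. Next, differentiate the equality of vectors $h_\eps=h'+\eps g'$ and pair it with $g\in S_n$. This gives
\[\omega_w(h,g)=\sum_ig'(p_i')g(p_i).\]
By lemma~\ref{lem:basic}(d), the common kernel of these functionals of $g$, as $g'$ varies, is $U$. We can thus choose $k$ of the vectors $w$ for which they are independent. After adding elements of $\mathfrak g_X$, these vectors lie in any given complement of $\mathfrak g_X$, and they span the required $L$.

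This proves the claim for a dense set of pairs $(X,h)$. A complement of $\mathfrak g_X$ remains one for nearby fields, so the general case follows by taking limits.
\end{proof}

\subsection{Proof of theorem \ref{thm:line}}

We work in the chart $z=1$ and write $x^a$ for $x^{a_1}y^{a_2}$. The monomials of $S_n$ are indexed by $\Delta=\{a\in\mathbb Z_{\geq0}^2:a_1+a_2\leq n\}$. Let
\[\Delta'=\{a\in\Delta:0<a_1+a_2<n\},\qquad\Delta^\circ=\{a\in\Delta':a_1,a_2>0\}.\]
The following is proved in section~\ref{sec:case}.

\begin{proposition}\label{prop:case}
There are a field in $\V_\ell^\circ$ and a space $K\subset\V_\ell$ with a basis $(w_a)_{a\in\Delta'}$ such that, up to a common nonzero factor,
\begin{equation}\label{forms}
\omega_{w_a}(x^b,x^c)=\begin{cases}a_1(b_1-c_1)-a_2(b_2-c_2)&\text{if }a+b+c=(n,n),\\0&\text{otherwise.}\end{cases}
\end{equation}
Let $K^\circ$ be spanned by the $w_a$ with $a\in\Delta^\circ$. If theorem~\ref{thm:line} fails in degree $d$, there is a subspace $\widehat K\subset K$, with $\widehat K\cap K^\circ=0$, in which there is a null pair at every $h$.
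\end{proposition}

Suppose that the theorem fails. If $n=1$, then $K=0$, a contradiction. Let $n\geq2$, and take null pairs $(L_\eps,U_\eps)$ in $\widehat K$ at
\[h_\eps=x^n+y^n+\eps(x^{n-1}+y^{n-1}).\]
Along a sequence $\eps\to0$, they converge to a null pair $(L,U)$ at $h_0$.

For $w=\sum\gamma_aw_a$ and $g=\sum g_cx^c$, formula \eqref{forms} gives
\[\omega_w(x^n,g)=\sum_{j=1}^{n-1}j(n-j)\gamma_{0,j}\,g_{0,n-j},\qquad\omega_w(y^n,g)=-\sum_{j=1}^{n-1}j(n-j)\gamma_{j,0}\,g_{n-j,0}.\]
So $w\mapsto\omega_w(h_0,\cdot)$ has kernel $K^\circ$, and is injective on $L$. Since $\dim L=\codim U$, the functionals $\omega_w(h_0,\cdot)$, $w\in L$, are exactly those that vanish on $U$. In particular, $x^n$ and $y^n$ lie in $U$. In the same way $U_\eps$ is defined by the equations $\omega_w(h_\eps,\cdot)=0$, $w\in L_\eps$, which stay independent in the limit. Consequently, if $\omega_w(h_\eps,g)=O(\eps^r)$ for all $w\in K$, then $g$ is within $O(\eps^r)$ of $U_\eps$.

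Take a nonzero $w'\in L$. By symmetry we may assume that $\omega_{w'}(x^n,\cdot)\neq0$. This functional vanishes on $U$, so it equals $\omega_w(h_0,\cdot)$ for some $w=\sum\gamma_aw_a\in L$. For this $w$, we have $\omega_w(y^n,\cdot)=0$, and $\gamma_{0,j}\neq0$ for some $j$. Choose $w_\eps\in L_\eps$ tending to $w$.

For every element of $K$, the pairing of $h_\eps$ with $y^n+\eps x^{n-1}$ is $O(\eps^2)$, and its pairing with $xy^{n-j}$ is $O(\eps)$. So $U_\eps$ contains elements
\[g_\eps=y^n+\eps x^{n-1}+O(\eps^2),\qquad g'_\eps=xy^{n-j}+O(\eps).\]
Now $\omega_{w_\eps}(y^n,g'_\eps)=\omega_{w_\eps}(y^n,g'_\eps-xy^{n-j})=o(\eps)$, because $\omega_{w_\eps}(y^n,\cdot)$ tends to zero. Therefore
\[0=\omega_{w_\eps}(g_\eps,g'_\eps)=\eps\,\omega_w(x^{n-1},xy^{n-j})+o(\eps)=\eps\,j(n-j)\gamma_{0,j}+o(\eps).\]
This contradiction proves theorem~\ref{thm:line}.\qed

\subsection{A case study}\label{sec:case}

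We now prove proposition~\ref{prop:case}. As Lins Neto and Pereira did for Jouanolou's foliation \cite{LP}, we compute $d\beta$ by means of a group of symmetries. For $\mu$ close to $1$, let
\[X_\mu=(y^d-x)\frac{\partial}{\partial x}+\mu(x^d-y)\frac{\partial}{\partial y}.\]
Its zeros are the origin, the $d+1$ points of $\ell$ where $y^{d+1}=\mu x^{d+1}$, and the $d^2-1$ points of the group $G=\{(x,y)\in(\C^*)^2:y^d=x,\ x^d=y\}$. So $X_\mu\in\V_\ell^\circ$. The trace is $-1-\mu$ at the affine zeros, and the ratio of the eigenvalues is $d+1$ at the others, so no $\tau_i$ vanishes.

The group $G$ acts diagonally and preserves $X_\mu$. The character $x^a$ is trivial on $G$ exactly when $a$ lies in $\Lambda=\mathbb Z(-1,d)+\mathbb Z(d,-1)$. If $i(-1,d)+j(d,-1)$ has non-negative entries, then $i=j=0$ or $i,j\geq1$. Hence
\begin{equation}\label{lattice}
\{a\in\Lambda\cap\mathbb Z_{\geq0}^2:a_1+a_2<3n\}=\{(0,0),(n,n)\}.
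\end{equation}

\subsubsection{The first derivative}

In the coordinates $s=(\log x,\log y)$, the space $\V_\ell$ is spanned by the fields $x^a\kappa$, with $a\in\Delta$ and $\kappa\in\C^2$, together with $y^j\partial/\partial x$ and $x^j\partial/\partial y$ for $0\leq j\leq d$. The latter have the same shape, with exponents $(-1,j)$ and $(j,-1)$. At every point of $G$, the linear part of $X_\mu$ is
\[J=\diag(1,\mu)E,\qquad E=\begin{pmatrix}-1&d\\d&-1\end{pmatrix}.\]
Under the perturbation $x^a\kappa$, the zero $p\in G$ moves with velocity $p^a\xi$, where $\xi=-J^{-1}\kappa$. Its linear part moves with velocity $\dot J=p^a(\diag(E\xi)J+\kappa\otimes a)$. The derivative of $\log\beta_p$ is $2\tr\dot J/\tr J-\tr(J^{-1}\dot J)$. With $\nu=(\mu-1)/2$, it is a nonzero multiple of
\[\mathcal L_a(\xi)=\nu(d+1)(\xi_1-\xi_2)+a_1(\nu\xi_1+d\xi_2)+a_2(\mu d\xi_1-\nu\xi_2).\]
Let $\mu\neq1$. We find four kinds of contributions to the rank of $d\beta$.
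\begin{itemize}
\item For $a\in\Delta'$, we have $\mathcal L_a\neq0$, which contributes one. The kernel of $\mathcal L_a$ is spanned by a vector $\xi_a$ that depends continuously on $\mu$ and equals $(a_1,-a_2)$ at $\mu=1$. Put $w_a=-x^aJ\xi_a$. This field changes neither the linear part at the origin nor the terms of degree $d$, so $d\beta(w_a)=0$.
\item Let $a\in\Delta$ with $a_1+a_2=n$. At a zero on $\ell$, the ratio of the eigenvalues is the derivative, with respect to $\log(x/y)$, of the logarithm of the quotient of the two components of highest degree. Its variation is a nonzero multiple of $(a_1+1)\kappa_1+(a_2+1)\kappa_2$. For $\kappa=(a_2+1,-a_1-1)$, substitution gives
\[\mathcal L_a(\xi)=\frac{(a_1+1)(a_2+1)}{2(d+1)}\Big(\mu-\frac1\mu\Big)\neq0.\]
So each such $a$ contributes two.
\item For $y^j\partial/\partial x$ with $2\leq j\leq n$, at $\mu=1$ the vector $\xi$ is proportional to $(1,d)$, and $\mathcal L_a(1,d)=d(j-d)\neq0$. This contributes one, in the character $y^{j-d}$. The same holds for $x^j\partial/\partial y$.
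\item Varying $\mu$ changes the index $(1+\mu)^2/\mu$ at the origin to first order. This contributes one, in the trivial character.
\end{itemize}
These characters are distinct. Indeed, two congruent points of $\Delta$ either have the same sum of entries, and then differ by a multiple of $(d+1,-d-1)$ and coincide, or have sums $0$ and $n$, which \eqref{lattice} excludes. The characters of the third kind are the inverses of $x^i$ and $y^i$, $0<i<n$, and by \eqref{lattice} they do not come from $\Delta$.

Since $d\beta$ is equivariant, its rank is at least $(m-n-2)+2(n+1)+2(n-1)+1=m+3n-1$. As $\dim\V_\ell=2m+2n+4$, its kernel has dimension at most $7+|\Delta'|$.

The fields $w_a$ vanish at the zeros outside $G$. By \eqref{omega},
\[\omega_{w_a}(x^b,x^c)=\frac{(b-c)\cdot\xi_a}{2\det J}\sum_{p\in G}p^{a+b+c}.\]
For $\mu=1$, this and \eqref{lattice} give \eqref{forms}. The forms $\omega_{w_a}$ have disjoint supports, and they are nonzero, as one sees with $b=(n-a_1,0)$ and $c=(0,n-a_2)$. So the span $K_\mu$ of the $w_a$ meets $\mathfrak g_{X_\mu}$ trivially, and
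\[\ker d\beta|_{X_\mu}=\mathfrak g_{X_\mu}\oplus K_\mu\qquad(\mu\neq1).\]
The field of proposition~\ref{prop:case} is $X_1$, and $K=K_1$.

\subsubsection{The second derivative}

For $c\in\Delta^\circ$, let $r_c=\sum_{p\in G}p^c\beta_p$, where $\beta_p$ is the index of the zero that continues $p$. By \eqref{lattice}, $a+c\notin\Lambda$ for every exponent $a$ occurring in $\V_\ell$. So $dr_c=0$ at $X_\mu$.

Suppose that theorem~\ref{thm:line} fails, and fix $w_*\in K^\circ$. For $\mu\neq1$, choose a complement $\Sigma\supset K_\mu$ of $\mathfrak g_{X_\mu}$, and apply proposition~\ref{prop:null} at $X_\mu+\eps w_*$. The spaces $L$ so obtained are killed by $\eps^{-1}dr_c$. Letting $\eps\to0$ and then $\mu\to1$, we get, at every $h$, a null pair in
\[\widehat K=\{w\in K:d^2r_c|_{X_1}(w_*,w)=0\text{ for all }c\in\Delta^\circ\}.\]
It remains to choose $w_*$ so that $\widehat K\cap K^\circ=0$.

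The derivative of $X_1+\sum\eps_aw_a$ at the point $s$ is
\[J=\diag(e^{Es})E-\sum\eps_ax^a\,E\xi_a\otimes a.\]
Write it in the basis $(1,\pm1)$, where $E$ has eigenvalues $\lambda_+=n$ and $\lambda_-=-n-2$, and put $a_\pm=a_1\pm a_2$. The diagonal entries satisfy $J_{++}/\lambda_+=J_{--}/\lambda_-$ identically. So, at the zero near $(1,1)\in G$,
\[\frac1\beta=\frac{\lambda_+\lambda_-}{(\lambda_++\lambda_-)^2}-\frac{J_{+-}J_{-+}}{(\tr J)^2}.\]
To first order, this zero is $s=\sum\eps_a\xi_a$, and there $J_{+-}=\frac12\sum\eps_aP(a)$ and $J_{-+}=\frac12\lambda_-\sum\eps_aQ(a)$, with
\[P(a)=(n+2)^2a_+-na_-^2>0,\qquad Q(a)=a_+(n-a_+)>0.\]
Thus, up to a common nonzero factor, $d^2r_c(w_b,w_a)$ is the positive number $P(a)Q(b)+P(b)Q(a)$ if $a+b+c=(n,n)$, and is zero otherwise.

Add the coordinate $a_3=n-a_1-a_2$, and let $j(a)=\min(a_1,a_2,a_3)$. The set $\Delta^\circ$ is the union of the layers $\{j(a)=j\}$, $1\leq j\leq n/3$. Each layer is a point or the boundary of a triangle, and its \emph{corners} are the permutations of $(n-2j,j,j)$. For small $\epsilon>0$, take
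\[w_*=\sum_{b\text{ a corner}}\epsilon^{2\sqrt{j(b)}}\,w_b.\]
Consider the square matrix $(d^2r_c(w_*,w_a))_{c,a\in\Delta^\circ}$, and divide its $(c,a)$ entry by $\epsilon^{\sqrt{j(a)}+\sqrt{j(c)}}$. A nonzero entry comes from a corner, say $b=(n-2j,j,j)$, and then $a_1+c_1=2j$. So $\sqrt{j(a)}+\sqrt{j(c)}\leq2\sqrt j$, with equality exactly when $a=(j,a_2,a_3)$ and $c=(j,a_3,a_2)$ lie in the layer $j$.

As $\epsilon\to0$, the matrix therefore tends to a block diagonal one. On the points that are not corners, it has exactly one nonzero entry in each row and column. On the three corners of a triangular layer, it has zero diagonal and positive entries elsewhere, hence positive determinant. A layer reduced to a point gives a positive $1\times1$ block. So the matrix is invertible for small $\epsilon$, and $\widehat K\cap K^\circ=0$. This proves proposition~\ref{prop:case}.\qed

\section{The size of the exceptional set}

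In this section we prove theorem~\ref{thm:exc}; the degree $d$ is large. We first show that the Baum-Bott map has small generic fibers on every subvariety of small codimension. We then strengthen proposition~\ref{prop:torelli}, so that it applies as soon as $W\cap W'$ is large.

\subsection{The rank of the Baum-Bott map}

The degeneration below is of the kind used in polyhedral homotopies \cite{HS}.

\begin{lemma}\label{lem:rank}
Let $\mathcal C\subset\V$ be an irreducible closed cone of codimension $c$ that meets $\V^\circ$. At a generic point of $\mathcal C$, the differential of $\beta$ on $\V$ has rank at least $(n-1)(n-2)-4c$.
\end{lemma}

\begin{proof}
Let $\theta_1=x\,\partial/\partial x$ and $\theta_2=y\,\partial/\partial y$. Write the elements of $\V$ as $P(\theta_1+\theta_2)+Q\theta_2+Y$, where $P=\sum_\Delta P_ax^a$, $Q=\sum_\Delta Q_ax^a$, and $Y$ lies in a fixed complement. Let $\sigma_\eps$ be the automorphism of $\V$ that multiplies
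\[P_a\text{ by }\eps^{a_1^2+a_2^2},\qquad Q_a\text{ by }\eps^{a_1^2-3a_1+a_2^2-a_2+M},\qquad Y\text{ by }\eps^{M'},\]
for integers $M'\gg M\gg0$. Apply $\sigma_\eps$, and replace $(x,y)$ by $(\eps^{-2\xi_1}x,\eps^{-2\xi_2}y)$. As $\eps\to0$, the dominant monomials of $P$ are those nearest to $\xi$, and those of $Q$ are the ones nearest to $\xi+(\frac32,\frac12)$. We use the following choices of $\xi$, whenever the four exponents lie in $\Delta$:
\[\begin{array}{c|c|c|c}
\xi&P&Q&\text{ratio}\\\hline
(i,j-\frac12)&(i,j-1),\ (i,j)&(i+1,j),\ (i+2,j)&P_{i,j}Q_{i+2,j}/Q_{i+1,j}^2\\
(i+\frac12,j)&(i,j),\ (i+1,j)&(i+2,j),\ (i+2,j+1)&P_{i+1,j}^2/(P_{i,j}Q_{i+2,j})
\end{array}\]
There are $(n-1)(n-2)$ choices, and each coefficient is involved in at most four.

Suppose that the four coefficients of a choice are nonzero. The two binomials have a unique common zero in $(\C^*)^2$. It is simple, so it continues holomorphically to a zero of the field for small $\eps$. There, the trace is $(\theta_1+\theta_2)P$ and the determinant is $\theta_1P\,\theta_2Q-\theta_2P\,\theta_1Q$, to leading order. So the index, multiplied by a power of $\eps$, is holomorphic in $\eps$ and in the coefficients. Its value at $\eps=0$ is, up to sign, the ratio of a dominant term of $P$ to one of $Q$, which is shown in the last column.

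List these monomials, for each $j$, by increasing $i$ and in the order of the table. Each one contains a variable ($Q_{i+2,j}$ or $P_{i+1,j}$) that is absent from the previous ones. Their differentials are thus independent.

The limit of $\sigma_\eps^{-1}\mathcal C$ as $\eps\to0$ is a cone of codimension $c$. It has a point at which at most $c$ of the coefficients vanish, and at this point at most $4c$ choices are lost. At the nearby points of $\sigma_\eps^{-1}\mathcal C$, the remaining indices have independent differentials. This gives a nonempty open subset of $\mathcal C$ on which the bound holds.
\end{proof}

\subsection{Large intersections}

Let $\alpha=\lfloor d/20\rfloor$. Let $\mathcal S$ be the set of the $X\in\V^\circ$ for which some nonzero $M\in H^0((\operatorname{End}T)(4\alpha))$ satisfies $\tr(MJ)=0$ at every zero of $X$.

\begin{lemma}\label{lem:special}
The set $\mathcal S$ has codimension at least $d^2/4$.
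\end{lemma}

\begin{proof}
In the chart $z=1$, $M$ is a polynomial matrix of degree at most $4\alpha+1$, and $\tr(M\,DX)$ has degree at most $d+4\alpha+1$. Homogenized to degree $d+4\alpha+2$, this polynomial vanishes on all of $Z$. By lemma~\ref{lem:basic}(a),
\[\tr(M\,DX)=\eta(X)\]
for a polynomial one-form $\eta$ of degree at most $4\alpha+2$.

Fix $M$ and $\eta$. On one of the two spaces $S_d\,\partial/\partial x$ and $S_d\,\partial/\partial y$, this linear equation reads $Y(g)=qg$, for a nonzero polynomial vector field $Y$ and a polynomial $q$. A nonzero solution cannot vanish on a line that is not invariant under $Y$, so the solutions form a space of dimension at most $d+1$. The equation thus imposes at least $m$ conditions on $X$. Hence $\codim\mathcal S\geq m-6\dim S_{4\alpha+2}\geq d^2/4$.
\end{proof}

\begin{proposition}\label{prop:robust}
Let $X\notin\mathcal S$ and $X'$ be marked fields with $\tau=\tau'$. Suppose that the codimension $k$ of $W\cap W'$ in $W$ satisfies $4k+2d<\dim S_\alpha$. After a linear change of coordinates applied to $X'$, we have $X'=X$; moreover $p_i'=\kappa_ip_i$, with $\kappa_i^n=1$, for all the $p_i$ outside some curve of degree $2\alpha$.
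\end{proposition}

\begin{proof}
Let $\varphi$ be the vector of the values on $Z'$ of a quotient of two forms of degree $j$, whose denominator has no zero on $Z'$. It multiplies into $W'$ a subspace of $W'$ of codimension at most $jd$. Hence
\begin{equation}\label{star}
\{g\in W:\varphi g\in W\}\text{ has codimension at most }2k+jd\text{ in }W.
\end{equation}

Take $j=1$, and let $\varphi_1,\varphi_2$ be affine coordinates on $Z'$. By lemma~\ref{lem:key}, there is a nonzero $C\in S_\alpha$ such that $\varphi_1C$ and $\varphi_2C$ lie in $S_\alpha$. These three forms define a rational map $\Psi$, of algebraic degree $\nu\leq\alpha$, that sends $[p_i]$ to $[p_i']$ whenever $C(p_i)\neq0$. By lemma~\ref{lem:basic}(a), more than $d+1$ points of $Z$ lie off $C$, while a line contains at most $d+1$ points of $Z'$. So the image of $\Psi$ is not contained in a line.

Suppose that $\nu\geq2$. Choose $j$ such that $s=j\nu$ lies between $d/10$ and $3d/20$. Let $\varphi$ be a generic quotient of forms of degree $j$. Its pull-back by $\Psi$ is a quotient $A_0/B_0$ of coprime forms of degree $s$, and $C(B_0\varphi-A_0)=0$ on $Z$. Put $e=d-s-\alpha$. If $g\in S_e$ and $\varphi g=g^\sharp\in S_e$, then $C(B_0g^\sharp-A_0g)$ has degree $d$ and vanishes on $Z$, so $B_0$ divides $g$. Lemma~\ref{lem:key} and \eqref{star} give
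\[2k+\frac{sd}2\geq\dim S_e-\dim S_{e-s}\geq s\Big(d-\alpha-\frac{3s}2\Big)\geq\frac{29}{40}sd.\]
So $k\geq9d^2/800$, against the hypothesis. Thus $\Psi$ is an automorphism, and we may assume that it is the identity.

Off $C$, write $p_i'=\kappa_ip_i$ and $\chi_i=\kappa_i^n$; on $C$, put $\chi_i=0$. An element of $W\cap W'$ is given by forms $g,g'$ with $g(p_i)=g'(p_i')$, and then $C\chi g'=Cg$ on $Z$. Apply lemma~\ref{lem:key} to $C\chi$, with $e=j=\alpha$. We obtain a nonzero $B\in S_\alpha$ and a form $A\in S_{2\alpha}$ such that $BC\chi=A$ on $Z$.

The field $CX'$ vanishes on $Z$, so $CX'=MX$ by lemma~\ref{lem:basic}(b). At a point $p_i$ off $C$, we have $CJ'=MJ$, and the equality $\tau_i=\tau_i'$ reads $\tr J=\chi_i\tr J'$. Hence
\[\tr\big(C(AM-BC^2\mathbf I)J\big)=0\quad\text{on }Z.\]
As $X\notin\mathcal S$, we get $AM=BC^2\mathbf I$, and so $AX'=BCX$. Both fields have isolated zeros, so $X'$ is a constant multiple of $X$. After a homothety, $X'=X$ and $A=BC$. Then $\chi_i=1$ off the curve $BC=0$.
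\end{proof}

\subsection{The lower bounds}

Let $\mathcal B\subset\V^\circ\times S_n$ be the constructible set of the fields that define exceptional maps. Consider an irreducible component of its closure of codimension $c<d^2/20000$. Let $\mathcal C\subset\V$ be the closure of the projection of this component. It is a cone of codimension at most $c$. Let $X$ be a generic point of $\mathcal C$, and mark it. By lemma~\ref{lem:special}, $X\notin\mathcal S$.

By lemma~\ref{lem:rank}, the restriction of $\tau$ to $\mathcal C$ has rank at least $(n-1)(n-2)-5c$. As $X$ is generic, the variety of \emph{all} the marked fields $X'$ with $\tau'=\tau$ has dimension at most
\[\dim\V-(n-1)(n-2)+5c=9n+6+5c\leq9d+5c.\]
The forms $h$ such that $(X,h)\in\mathcal B$ fill a set of dimension at least $m-c$. Each of them satisfies \eqref{same} for one of these $X'$, with $(X',h')$ not equivalent to $(X,h)$. So a single $X'$ serves for a set of forms $h$ of dimension at least $m-9d-6c$, and this set lies in $W\cap W'$. For this $X'$, we have $k\leq9d+6c$, and
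\[4k+2d\leq38d+24c<d^2/800<\dim S_\alpha.\]

By proposition~\ref{prop:robust}, we may assume that $X'=X$. Take one of these forms $h$. Then $g=h'-h$ is nonzero, and there is a nonzero $D\in S_{2\alpha}$ such that
\begin{equation}\label{dagger}
Dg=0\quad\text{on }Z.
\end{equation}

Suppose that the indices $\beta_i=\tau_i^2$ of $X$ are distinct. Since $\tau'=\tau$, the two markings order $Z$ in the same way, and $\kappa_i^n=1$ whenever $\tau_i\neq0$. So $g$ vanishes at $N-1$ points of $Z$, against lemma~\ref{lem:basic}(a). Therefore every map in our component has two equal indices. This proves the second item of theorem~\ref{thm:exc}.

For the first item, we bound the codimension of condition \eqref{dagger}. By lemma~\ref{lem:basic}(a), it gives $Dg=\eta(X)$ with $\eta\neq0$. After cancelling common factors, $D\in S_e$ and $\eta\in H^0(\Omega(e))$, with $2\leq e\leq2\alpha$, and no factor of $D$ divides $\eta$. Such pairs depend, up to scalars, on $e(e+3)/2+e^2-2$ parameters. Fix one, and choose $Y\in H^0(T)$ such that $\eta(Y)$ is prime to $D$. Testing on the subspace $S_nY\subset\V$ shows that the divisibility of $\eta(X)$ by $D$ imposes at least $\dim S_n-\dim S_{n-e}=e(2n-e+3)/2$ conditions on $X$. Hence
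\[c\geq\min_{2\leq e\leq2\alpha}(en-2e^2+2)=2d-8.\]

\subsection{A large exceptional family}

It remains to prove the upper bound. Let $q=xz-y^2$. For $g_1,g_2\in S_{n-1}$, $H\in S_d$ and $r\in S_{n-2}$, put
\[F^0=(qg_2,\ H,\ -qg_1),\qquad g=xg_1+zg_2,\qquad F^\pm=F^0+(qr\pm g)R.\]
We require that $q$ divide $\dv F^0$, that is, that it divide $\partial H/\partial y+zg_2-xg_1$.

The fields $F^\pm$ have the same $X$. Its zeros lie on $zF^0_1-xF^0_3=qg=0$. At a zero where $g=0$, the two maps have the same derivative. At a zero on the conic $q=0$, we have $F^0=0$, so $\tr J=0$ and $\rho=\pm g$; the traceless matrices $\pm J/g$ have the same eigenvalues. Thus $F^+$ and $F^-$ have the same spectrum.

The fields $F$ for which $q$ divides $zF_1-xF_3$ have codimension at most $2d+3$. Each of them can be written as $(qg_2,H,-qg_1)+\varrho R$, with $\varrho\in S_n$. The condition on the divergence and the congruence $\varrho\equiv g\pmod q$ impose at most $2d-1$ conditions each. So the fields $F^+$ form a linear space of codimension at most $6d+1$.

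Let us check that its generic member is exceptional. The forms $g_1,g_2$ are arbitrary, and any form in $x,z$ may be added to $H$. So the fields $X$ generate $T(n)$ off the conic, and by Bertini's theorem a generic one has only simple zeros there. On the conic, the zeros are simple and $g$ does not vanish at them in the example $H=x^d-z^d$, $g_1=zg_0$, $g_2=xg_0$, with $g_0$ generic; the same then holds generically. For generic $r$, no $\rho$ vanishes, so that $F^\pm$ define holomorphic maps.

An equivalence between $F^+$ and $F^-$ belongs to the finite stabilizer of $X$. If there were one for generic $r$, a single element of the stabilizer would work for all $r$. It would fix all the forms $qr$. It would therefore be a homothety that acts trivially on the fields of degree $d$, which is absurd since $F^+\neq F^-$. This completes the proof of theorem~\ref{thm:exc}.\qed

\section{The missing relation}

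We finish with the proof of theorem~\ref{thm:rel}. Here $d=2$, and we represent the fixed points by the vectors $p_i$ with $F(p_i)=p_i$. With this normalization, \eqref{linear} and the proof of lemma~\ref{lem:basic} give
\begin{equation}\label{quad}
(\dv F)(p_i)=4-t_i,\qquad\sum_{i=1}^7\frac{g(p_i)}{\delta_i}=0\quad\text{for }g\in S_1\text{ and }g\in S_2.
\end{equation}

\subsection{The conditions are necessary}

Let $F$ realize the data and preserve $z=0$. Define two linear forms by $x=F_3/z$ and $y=4x-\dv F$. The value of $x$ is $1$ at the fixed points off $\ell$, and is the transverse multiplier $1-v_j$ at those on $\ell$. So $(x,y,z)$ takes the values
\begin{equation}\label{points}
p_i=(1,t_i,\lambda_i)\quad(i\leq4),\qquad p_j=(a_j,0)\quad(j\geq5),
\end{equation}
where $\lambda_i=z(p_i)\neq0$. As the $a_j$ span $\C^2$, the forms $x,y,z$ are coordinates.

Taking $g=z$, $yz$ and $z^2$ in \eqref{quad} gives \eqref{lambda}, which says that $\sum_{i\leq4}\lambda_ip_i/\delta_i=0$. If $p_1,p_2,p_3$ were dependent, the four points would be collinear, and $Z$ would lie on a conic. So they are independent. The equalities $F(p_i)=p_i$ now force
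\begin{equation}\label{map}
F=\big(A(x,y)+zL_1,\ B(x,y)+zL_2,\ xz\big),
\end{equation}
where $L_1,L_2$ are the linear forms with $L_1(p_i)=A_i/\lambda_i$ and $L_2(p_i)=B_i/\lambda_i$ for $i\leq3$. The coefficient of $z$ in $\dv F$ is $\partial L_1/\partial x+\partial L_2/\partial y$. It vanishes, because $\dv F=4x-y$. By Cramer's rule, this is \eqref{missing}.

\subsection{The conditions are sufficient}

Define the points by \eqref{points} and the field by \eqref{map}. The seven points are distinct in $\PP^2$, since by \eqref{lambda} any three of the first four are independent. Let $h=4x-y$, so that $h(p_i)=4-t_i$ for all $i$.

The sum $\sum g(p_i)/\delta_i$ vanishes for $g=x,h,x^2,xh,h^2$, by \eqref{known} and \eqref{knownline}. It vanishes for $g=z,xz,yz,z^2$, by \eqref{lambda}. So it vanishes on $S_1$ and on $S_2$. The equality $F(p_i)=p_i$, which holds by construction for $i\neq4$, therefore holds for $i=4$.

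The field $X$ does not vanish identically on $\ell$. Otherwise a linear form would take the value $1$ at $p_5,p_6,p_7$, whereas $\sum p_j/u_j=0$ and $\sum1/u_j=1$. So its zeros on $\ell$ are these three points, and they are simple along $\ell$. The transverse eigenvalue of $J$ at $p_j$ is $-v_j\neq0$, so they are simple zeros in $\PP^2$. Since every curve meets $\ell$, all the zeros of $X$ are isolated, and they are exactly the seven points. Thus $F$ defines a holomorphic self-map that preserves $\ell$ and has non-degenerate fixed points.

The six points other than $p_4$ impose independent conditions on conics. So the relation \eqref{quad} on $S_2$ is unique up to a scalar, and the Lefschetz formula fixes this scalar. The determinants of our map are therefore the given $\delta_i$. On $\ell$, the transverse eigenvalues are the given $v_j$, so the tangent ones are the given $u_j$. By \eqref{quad}, $\dv F=h$ on $\ell$. By \eqref{missing}, $\dv F$ has no term in $z$, so $\dv F=h$. The traces are thus the given $t_i$, and theorem~\ref{thm:rel} is proved.\qed

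\end{document}
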